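\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern}
\usepackage{hyperref}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Bem}[Le]{Remark}
\newtheorem*{TheoB}{Theorem}

\title[Base change and lifting of torsors]{Base change of the fundamental group scheme and lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective variety in odd characteristic that lifts to the Witt vectors. We prove that Nori's base change conjecture holds for $X$ if and only if every finite torsor on $X$ is induced from one that lifts. In that case the local fundamental group scheme of $X$ is nilpotent. In particular, a single stable $F$-trivial bundle of rank two makes base change fail. We also show that the conjecture holds for almost all reductions of a smooth complex projective variety with virtually abelian fundamental group.
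\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a smooth connected projective variety over an algebraically closed field $k$ and let $x\in X(k)$. Nori's fundamental group scheme $\pi_1(X,x)$ classifies pointed torsors on $X$ under finite group schemes. Nori conjectured (\cite[p.\ 89]{Nori}) that for every algebraically closed extension $K$ of $k$ the homomorphism
\begin{equation}\label{hmap}
h_X:\pi_1(X_K,x)\longrightarrow \pi_1(X,x)_K
\end{equation}
is an isomorphism. The analogous statement for \'etale covers is true (\cite[X, 1.8]{SGA1}), so the problem concerns infinitesimal torsors in characteristic $p>0$. These are classified by the largest pro-infinitesimal quotient $\pi^{\rm loc}(X,x)$. Its representations are the \emph{$F$-trivial} bundles, those that become trivial under some iterate of Frobenius (\cite{MS2}).

Mehta and Subramanian disproved the conjecture with a cuspidal curve (\cite{MS1}). Pauly found smooth counterexamples in characteristic $2$ (\cite{Pauly}) and St\"abler found them in every positive characteristic (\cite{Staebler}). All of these arguments produce a non-constant family of stable $F$-trivial bundles on a curve. Criteria in terms of $F$-trivial bundles are given in \cite{MS2}. On the positive side, base change holds for abelian varieties (\cite{Nori2}). It holds for $\pi^{\rm loc}$ when the universal torsor is reduced (\cite[\S 4.2]{BdS}) and when $\pi^{\rm loc}$ is finite (\cite{LT}).

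In this paper we characterize the conjecture, in any dimension, for varieties that lift to the Witt vectors $W=W(k)$. It turns out to be a question of specialization. Grothendieck had hoped that, once infinitesimal torsors are included, the fundamental groups of the fibers of a smooth proper family would form a limit of finite flat group schemes (\cite[X, \S 2]{SGA1}). A lift $\mc X$ of $X$ does have a fundamental group scheme $\pi_1(\mc X,x)$ of this kind (\cite{Gasbarri}, \cite{AEG}), and there is a natural homomorphism
\begin{equation}\label{smap}
s_{\mc X}:\pi_1(X,x)\longrightarrow \pi_1(\mc X,x)_k .
\end{equation}

\begin{TheoB}
Let $p\geq 3$ and let $\mc X$ be a smooth projective $W$-scheme with special fiber $X$. Then $s_{\mc X}$ is surjective. For any algebraically closed field $K\supsetneq k$, the map $h_X$ is an isomorphism if and only if $s_{\mc X}$ is one. In that case $\pi^{\rm loc}(X,x)$ is nilpotent of class at most $\dim H^1(\mc X_{\bar\eta},\mathbb F_p)$, where $\mc X_{\bar\eta}$ is the geometric generic fiber.
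\end{TheoB}

This combines Proposition \ref{surj} with Theorems \ref{main} and \ref{nilp}. It shows that the conjecture is very restrictive. If it holds, then every stable $F$-trivial bundle on an \'etale cover of $X$ has rank one or rank divisible by $p$. If in addition Frobenius is bijective on $H^1(X,\cO_X)$, then all $F$-trivial bundles on $X$ are sums of line bundles (Corollary \ref{bundles}). So one stable $F$-trivial bundle of rank two is enough for a counterexample, and no family has to be constructed. In the last section we prove that the conjecture does hold for almost all reductions of a complex variety with virtually abelian fundamental group.

Our method is to lift the universal torsor one layer at a time. The torsors that occur may be non-reduced. Base change forces their Picard schemes to have finite $p$-torsion. From this and a lift modulo $p^2$ we deduce that the next layer of height one is commutative. A commutative layer lifts by Raynaud's flatness theorem for Picard schemes (\cite{Ray3}), which Antei applied to the abelian fundamental group scheme in \cite{Antei}. Nilpotence then follows from Raynaud's description of tame inertia (\cite{Ray2}). The method does not cover $p=2$ or varieties without a lift to $W$.

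Throughout, a \emph{torsor} is a pointed torsor under a finite flat group scheme, and we drop base points from the notation. Schemes over $W$ are denoted by script letters and their special fibers by the corresponding roman letters. We write $\eta$ for the generic point of $\Spec W$ and $H^\vee$ for the Cartier dual of $H$. A finite $k$-group scheme has \emph{height $\leq n$} if it is killed by the $n$th Frobenius. We call it \emph{elementary} if it is commutative and killed by $p$.

\section{Torsors and Picard schemes}

This section relates base change to line bundles on torsors. No lift of $X$ is needed here.

A $G$-torsor $P\to X$ is \emph{Nori-reduced} if $\pi_1(X)\to G$ is surjective. By \cite[Theorem I and Corollary I]{ABETZ} this is equivalent to $H^0(P,\cO_P)=k$. In that case $P$ has a fundamental group scheme, and $\pi_1(P)$ is the kernel of $\pi_1(X)\to G$. The condition on $H^0$ is preserved by field extensions, so $h_X$ is always surjective. We call a subgroup scheme of $\pi_1(X)$ \emph{open} if it contains some $\pi_1(P)$.

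Let $f:Z\to S$ be proper and flat with a section and with $f_*\cO_Z=\cO_S$ universally. For a finite flat commutative $S$-group scheme $H$ one has
\begin{equation}\label{dual}
R^1f_*H=\underline{\Hom}(H^\vee,\Pic_{Z/S})
\end{equation}
by \cite[6.2.1]{Ray1}. Thus $H$-torsors on $Z$ correspond to homomorphisms $H^\vee\to\Pic_{Z/S}$. For $Z=P$ as above, $\pi_1(P)\to H$ is surjective precisely when $H^\vee\to \Pic_P$ is injective.

\begin{Le}\label{F}
The following are equivalent.
\begin{enumerate}[(i)]
\item The group scheme $\Pic_P[p]$ is finite for every Nori-reduced torsor $P\to X$.
\item This holds for a cofinal family of Nori-reduced torsors.
\item For each open subgroup $N\subseteq\pi_1(X)$, the elementary quotients of $N$ have bounded order.
\end{enumerate}
\end{Le}
\begin{proof}
The elementary quotients of $\pi_1(P)$ are dual to the finite subgroup schemes of $\Pic_P[p]$, which is of finite type. Their orders are bounded if and only if $\Pic_P[p]$ is finite, as one sees from its Frobenius kernels. A bound for $\pi_1(P)$ gives a bound for every $N\supseteq\pi_1(P)$ after multiplication by the index.
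\end{proof}

We refer to these conditions as (F). By (iii), they pass to connected \'etale covers.

\begin{Le}\label{BCtoF}
If $h_X$ is an isomorphism for some $K\neq k$, then (F) holds.
\end{Le}
\begin{proof}
For $P$ Nori-reduced we have $\pi_1(P_K)=\pi_1(P)_K$. A $K$-point of $\Pic_P[p]$ therefore corresponds to a character $H_K\to\mu_p$, where $H$ is a finite quotient of $\pi_1(P)$. The scheme $\underline{\Hom}(H,\Gm)$ is finite, being the spectrum of the abelianization of the dual algebra $\cO(H)^*$. So the character is defined over $k$. Hence all $K$-points of $\Pic_P[p]$ are $k$-rational, and $\Pic_P[p]$ is finite.
\end{proof}

The next statement is a familiar specialization argument (cf.\ \cite[\S 3.3]{LT}).

\begin{Prop}\label{suff}
Assume that for every connected Galois \'etale cover $Y\to X$ and every $n$ there is a Nori-reduced torsor $P\to X$, dominating $Y$, such that every homomorphism from $\pi_1(Y)$ to a group scheme of height $\leq n$ kills $\pi_1(P)$. Then $h_X$ is an isomorphism for all $K$.
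\end{Prop}
\begin{proof}
Let $G$ be a finite quotient of $\pi_1(X_K)$. The \'etale quotient $G/G^\circ$ corresponds to a cover $Y_K$ with $Y$ defined over $k$, and we obtain a $G^\circ$-torsor $Q\to Y_K$. Choose $P$ for $Y$ and the height $n$ of $G^\circ$. Spread out $G^\circ$ and $Q$ over a finitely generated $k$-subalgebra of $K$, preserving the bound on the height. Over each closed point the torsor becomes trivial on $P$. By semicontinuity, the space of global functions on $Q\times_{Y_K}P_K$ has dimension $|G^\circ|$. This dimension is the index in $G^\circ$ of the image of $\pi_1(P_K)$, so that image is trivial. Since $\ker h_X\subseteq\pi_1(P_K)$ and $G$ was arbitrary, $h_X$ is injective.
\end{proof}

\section{Torsors of height one}

From now on $p\geq3$, except in Section 5. Here we show that (F) leaves no room for non-commutative torsors of height one on a torsor that lifts to $W_2=W/p^2$.

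Let $\tilde A$ be a flat $W_2$-algebra and $A=\tilde A/p$. For $f\in A$ with $f^p=0$ define $\beta(f)\in A$ by $\tilde f^p=p\beta(f)$, where $\tilde f$ is any lift. This is independent of the lift and functorial in $\tilde A$. If $f$ and the $u_j$ have vanishing $p$th powers and $\lambda\in A$, then
\begin{equation}\label{beta}
\beta(\lambda f)=\lambda^p\beta(f),\qquad
\beta\Big(\sum u_j\Big)=\sum\beta(u_j)+\sigma(u_1,u_2,\ldots),
\end{equation}
where $\sigma$ is the integral polynomial $\frac1p\big((\sum u_j)^p-\sum u_j^p\big)$.

Now let $G$ have height one and Lie algebra $\mf g$. Write $\cO(G)=k[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$, with maximal ideal $\mf m$, and use coordinates $x,y$ on $G\times G$. The $i$th coordinate of the group law has the form $x_i+y_i+u_1+\ldots+u_s$, where each $u_j$ is a scalar multiple of a monomial involving both $x$ and $y$. Put
\[
c_i=\sigma(x_i,y_i,u_1,\ldots,u_s),\qquad c_a=\sum a_ic_i\quad\text{for }a\in k^d .
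\]
These are morphisms $G\times G\to\alpha_p$. By the first rule in \eqref{beta}, $\beta$ vanishes on a product of two elements whose $p$th powers are zero. Hence for $A$ as above and $g,h\in G(A)$ we get
\begin{equation}\label{cob}
c_i(g,h)=\beta(x_i(gh))-\beta(x_i(g))-\beta(x_i(h)).
\end{equation}
The algebra $A=\cO(G^3)$ lifts to $W_2$, so \eqref{cob} shows that $c_a$ is a $2$-cocycle. Let $G(a)$ be the resulting central extension of $G$ by $\alpha_p$. As a scheme it is $\alpha_p\times G$, so it has height one. Since $c_a$ vanishes to order at least $p\geq3$, we have $\Lie G(a)=k\oplus\mf g$ as Lie algebras. Extensions that change only the $p$-operation go back to Hochschild (\cite{Hochschild}), and the following count is a form of his exact sequence.

\begin{Le}\label{split}
The $a\in k^d$ for which $G(a)\to G$ splits form a subspace of dimension at most $d-\dim[\mf g,\mf g]-\dim\Hom(G,\alpha_p)$.
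\end{Le}
\begin{proof}
Put $\delta f(g,h)=f(gh)-f(g)-f(h)$ and consider the vector space
\[\Sigma=\{(a,f)\in k^d\times\mf m\mid \delta f=c_a\}.\]
Its projection to $k^d$ has the subspace in question as image and $\Hom(G,\alpha_p)$ as kernel. For $(a,f)\in\Sigma$ the function $f(gh)-f(hg)$ vanishes to order at least $3$, so the linear part of $f$ kills $[\mf g,\mf g]$. It remains to show that $(a,f)=0$ whenever $f\in\mf m^2$.

The terms of $c_a$ of degree $p$ that are linear in $y$ are $\sum a_ix_i^{p-1}y_i$. In particular, $f=0$ implies $a=0$. Suppose $f\neq 0$ has lowest homogeneous part $f_j$ with $j\geq2$. The terms of $\delta f$ of degree $j$ that are linear in $y$ are $\sum y_i\partial_if_j\neq0$. So $\delta f$ has order exactly $j$. It follows that $j=p$ and $\partial_if_p=a_ix_i^{p-1}$. But $f_p$ has degree less than $p$ in $x_i$. Thus $a=0$, contradicting $\delta f\neq0$.
\end{proof}

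The next count is modeled on the proof that global $1$-forms on a liftable smooth proper variety are closed (\cite{DI}).

\begin{Le}\label{obstr}
Let $P\to X$ be Nori-reduced and assume that the scheme $P$ has a flat lift $\tilde P$ over $W_2$. Let $Q\to P$ be a $G$-torsor. Then the $a\in k^d$ for which $Q$ is induced from a $G(a)$-torsor form a subspace of dimension at least $d-\dim\Hom(\pi_1(P),\alpha_p)$.
\end{Le}
\begin{proof}
The morphism $Q\to P$ is a flat local complete intersection. Lifting local equations, we find an open cover of $Q$ whose disjoint union $U$ lifts to a flat $\tilde P$-scheme. Then all fiber powers of $U$ over $P$ have compatible flat lifts to $W_2$. The torsor $Q$ is given by a cocycle $\gamma\in G(U\times_PU)$. The obstruction to lifting it to $G(a)$ is the class
\[o(a)=[c_a(\gamma_{01},\gamma_{12})]\in H^2_{\rm fppf}(P,\alpha_p),\]
see \cite[IV, \S4.2]{Giraud}. It is linear in $a$. By \eqref{cob} this cocycle is a coboundary with values in $\cO$. So $o$ takes values in the kernel of $H^2(P,\alpha_p)\to H^2(P,\cO_P)$, which is the cokernel of Frobenius on $H^1(P,\cO_P)$. That cokernel has the same dimension as the kernel of Frobenius, and the kernel is $H^1(P,\alpha_p)=\Hom(\pi_1(P),\alpha_p)$.
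\end{proof}

\begin{Prop}\label{comm}
Assume (F). If a Nori-reduced torsor $P\to X$ lifts to $W_2$ as a scheme, then every finite quotient of $\pi_1(P)$ of height one is elementary.
\end{Prop}
\begin{proof}
Commutative group schemes of height one are killed by $p$. So suppose that $N=\pi_1(P)$ has a non-commutative quotient $G_0$ of height one. Let $e=\dim\Hom(N,\alpha_p)$. Replacing $G_0$ by the image of $N$ in $G_0\times\alpha_p^e$, we may assume that every homomorphism $N\to\alpha_p$ factors through $G_0$.

Consider the finite quotients $G$ of $N$ of height one that dominate $G_0$ with commutative kernel $C$. Each such $C$ is an elementary quotient of the open subgroup $\ker(N\to G_0)$. By (F) we can therefore choose $G$ of maximal order. We have $[\mf g,\mf g]\neq0$ and $\dim\Hom(G,\alpha_p)=e$. Comparing Lemmas \ref{split} and \ref{obstr}, we find a non-split extension $G(a)$ to which $N\to G$ lifts.

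The lift $N\to G(a)$ is surjective, since otherwise its image would split the extension. The kernel of $G(a)\to G_0$ has height one and abelian Lie algebra $k\oplus\Lie C$, so it is commutative. This contradicts the choice of $G$.
\end{proof}

\section{Lifting torsors to characteristic zero}

In this section and the next, $\mc X$ is a smooth projective lift of $X$ to $W$, pointed by a section through $x$. We will lift the commutative layers of the universal torsor.

We use repeatedly a theorem of Raynaud (\cite[3.3.6]{Ray2}), valid over $W$ because $p\geq3$: \emph{a homomorphism of finite flat commutative group schemes has flat kernel, and it is an isomorphism if it is one over $\eta$.}

If $\mc P\to\mc X$ is a torsor with Nori-reduced special fiber, then $\Pic_{\mc P/W}$ is a locally separated algebraic space, and $\Pic^\tau_{\mc P/W}$ is an open subgroup of finite type (\cite[8.3/1, 8.4/4]{BLR}).

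\begin{Le}\label{sep}
Let $\mc P\to\mc X$ be a torsor with Nori-reduced special fiber. Then $\Pic^\tau_{\mc P/W}$ is separated. A homomorphism to it from a finite flat commutative group scheme is a closed immersion as soon as it is injective over $\eta$.
\end{Le}
\begin{proof}
Let $\mc E$ be the schematic closure of the unit section. It is a flat subgroup in which the unit section is open, so it is \'etale. Hence $\mc E(W)=\mc E(k)$ is a finite group. Suppose it has an element of prime order $\ell$, possibly $\ell=p$. By \eqref{dual} we get a $\mu_\ell$-torsor over $\mc P$ that is trivial over $\eta$ and Nori-reduced over $P$. Then $h^0(\cO)$ is $\ell$ on its generic fiber and $1$ on its special fiber, which is impossible. So the unit section is closed.

For the second claim, the schematic image is now a finite flat subgroup. The map onto it is an isomorphism over $\eta$, hence an isomorphism.
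\end{proof}

Every $\mc G$-torsor $\mc P\to\mc X$ is induced from one with geometrically connected generic fiber. Indeed, the component of $\mc P_\eta$ through the base point is a torsor under a subgroup of $\mc G_\eta$. If $\mc H$ is the closure of that subgroup, then the finite morphism $\mc P/\mc H\to\mc X$ has a section over $\eta$, and the section extends because $\mc X$ is normal. Applying this to products, we see that the torsors with geometrically connected generic fiber form a cofiltered system. The limit of their groups is $\pi_1(\mc X)$.

\begin{Prop}\label{surj}
A torsor $\mc P\to\mc X$ with geometrically connected generic fiber has Nori-reduced special fiber. In other words, $s_{\mc X}$ is surjective.
\end{Prop}
\begin{proof}
Let $\mc G$ be the group. Its identity component $\mc G^\circ$ has $p$-power order. Taking closures of the derived series of $\mc G^\circ_\eta$, we get flat subgroups $\mc G^\circ=\mc H_0\supseteq\ldots\supseteq\mc H_m=1$, normal in $\mc G$, with commutative quotients. Put $\mc P_j=\mc P/\mc H_j$. Then $\mc P_0$ is a connected \'etale cover, so $P_0$ is Nori-reduced. Suppose $P_j$ is Nori-reduced. The torsor $\mc P_{j+1}\to\mc P_j$ corresponds to a homomorphism $(\mc H_j/\mc H_{j+1})^\vee\to\Pic^\tau_{\mc P_j/W}$ that is injective over $\eta$. By Lemma \ref{sep} it is injective over $k$, so $P_{j+1}$ is Nori-reduced.
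\end{proof}

In particular, the transition maps in the system defining $\pi_1(\mc X)$ are surjective on both fibers, hence faithfully flat.

The following is a form of Raynaud's flatness theorem (\cite[\S4.1]{Ray3}). We give a proof because we need it for non-reduced special fibers.

\begin{Le}\label{flat}
\begin{enumerate}[(a)]
\item Let $\mc P\to\mc X$ be a torsor with Nori-reduced special fiber and $\dim\Pic_P=\dim\Pic_{\mc P_\eta}$. Then $\Pic_{\mc P/W}$ is flat over $W$ at every torsion point of $\Pic_P(k)$.
\item For every finite flat group scheme $\mc H$ over $W$, the finite group scheme $\underline{\Hom}(\mc H,\Gm)$ is flat.
\end{enumerate}
\end{Le}
\begin{proof}
(a) Let $q$ be the common dimension, $h=h^1(P,\cO_P)$ and $m=h-q$. The $W$-module $H^1(\mc P,\cO)$ is free of rank $q$, so the torsion of $H^2(\mc P,\cO)$ has $m$ generators $e_1,\ldots,e_m$.

Write the complete local ring at the given point as $S/\mf b$, with $S=W[[t_1,\ldots,t_h]]$ and $\mf b\subseteq(p)+(t)^2$. Group schemes locally of finite type over $k$ are local complete intersections, so some $r_1,\ldots,r_m\in\mf b$ generate $\mf b$ modulo $p$. Extend $p,r_1,\ldots,r_m$ by $u_1,\ldots,u_q$ to a system of parameters of $S$. We claim that $\mf b=(r_1,\ldots,r_m)$, which gives flatness. Fix $N\geq2$ and put $\mf a_0=(r_1,\ldots,r_m,u_1^N,\ldots,u_q^N)$. As $N$ is arbitrary, it suffices to show $\mf b\subseteq(p^n)+\mf a_0$ for all $n$. This is clear for $n=1$. Assume it for $n$ and put $\mf a=(p^n)+\mf a_0$.

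The ring $D=S/\mf a_0^2$ and its ideal $J=\mf aD$ are finite free $W$-modules. Let $L$ be the universal line bundle over the Artinian ring $D/J=S/\mf a$. It has finite order, because its reduction does and the kernel of reduction is killed by a power of $p$. On the $p$-adic completion of $\mc P_D$ the logarithm is a homomorphism $1+J\cO\to J\cO$. Since $p$ is odd and $J$ is the sum of $(p^n)$ and an ideal of square zero, $\log(1+z)\equiv z$ modulo $J^2\cO$. The logarithm of the obstruction to lifting $L$ to $D$ is a torsion element of $H^2(\mc P,\cO)\otimes_WJ$. It is therefore of the form $\sum e_i\otimes j_i$ with $j_i\in\mf a$. Consequently $L$ lifts to $S/\mf c$, where $\mf c=(j_1,\ldots,j_m)+\mf a^2$.

This lift is classified by a map $S/\mf b\to S/\mf c$. That map is induced by a $W$-endomorphism $\varphi$ of $S$ congruent to the identity modulo $\mf a$. As $\mf a\subseteq(p)+(t)^2$, it is an automorphism, and $\varphi(\mf a)=\mf a$. Hence $\varphi^{-1}(\mf c)/\mf a^2$ is a submodule of the free $S/\mf a$-module $\mf a/\mf a^2$ that has $m$ generators and contains the image of $\mf b$. In particular it contains $r_1,\ldots,r_m$, which are part of a basis. So these elements generate it, and
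\[\mf b\subseteq(r_1,\ldots,r_m)+\mf a^2\subseteq(p^{n+1})+\mf a_0 .\]

(b) The same proof applies, with characters in place of line bundles and the Hochschild cohomology $H^i(\mc H,W)$ in place of $H^i(\mc P,\cO)$. These modules are finitely generated, $H^1(\mc H,W)=0$, and $q=0$.
\end{proof}

\begin{Prop}\label{step}
Let $\mc P\to\mc X$ be a $\mc G$-torsor with Nori-reduced special fiber and assume that $\Pic_P[p]$ is finite. Then $\mc P$ is dominated by a torsor $\mc P'\to\mc X$ with Nori-reduced special fiber such that $\pi_1(P)/\pi_1(P')$ is the largest elementary quotient of $\pi_1(P)$.
\end{Prop}
\begin{proof}
Put $\mc A=\Pic^\tau_{\mc P/W}$ and let $\mc Y=\mc P/\mc G^\circ$, an \'etale cover of $\mc X$.

Claim 1: $\mc A$ is flat and contains an abelian scheme $\mc B$ of the same relative dimension.

The abelian variety $\Pic^0_{\mc Y_\eta}$ has good reduction. The product of its N\'eron model with $\mc Y$ is regular, so the Poincar\'e bundle extends to it. Pulling back to $\mc P$, we obtain a homomorphism from the N\'eron model to the separated group $\mc A$. Its kernel over $\eta$ is finite. Dividing by the closure of this kernel gives an abelian scheme $\mc B\to\mc A$ that is injective over $\eta$. By Lemma \ref{sep}, applied to each $\mc B[n]$, it is a closed immersion.

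Since $\Pic_P[p]$ is finite, $(\Pic^0_P)_{\rm red}$ is semi-abelian. The map $P\to Y$ is a universal homeomorphism. So for $\ell\neq p$ the $\ell$-adic Tate module of $\Pic_P$ is $H^1(Y,\mathbb Z_\ell(1))$, of rank $2\dim B$. It follows that $(\Pic^0_P)_{\rm red}=B$. By semicontinuity of fiber dimension,
\begin{equation}\label{dims}
\dim\Pic_{\mc Y_\eta}=\dim B\leq\dim\Pic_{\mc P_\eta}\leq\dim\Pic_P=\dim B .
\end{equation}
Thus Lemma \ref{flat} applies. Every point of $\mc A(k)$ is a translate of a torsion point by an element of $\mc B(W)$, so $\mc A$ is flat.

Claim 2: $\Pic_P[p]$ is the special fiber of a $\mc G$-stable finite flat subgroup $\mc N\subseteq\mc A$.

The quotient $\mc A/\mc B$ is flat, separated and quasi-finite. Let $\mc C$ be its finite part, that is, the open and closed subgroup that is finite over $W$ and contains the special fiber. Let $\mc N$ be the $p$-torsion of the preimage of $\mc C$ in $\mc A$. It is an extension of $\mc C[p]$ by $\mc B[p]$, hence finite flat by Raynaud's theorem. It is the finite part of $\mc A[p]$, so it is stable under the finite group scheme $\mc G$.

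Now let $\mc H=\mc N^\vee$ and let $\mc P'\to\mc P$ be the $\mc H$-torsor defined by the inclusion of $\mc N$. For a $W$-scheme $S$, let $\mc G'(S)$ be the group of automorphisms of $\mc P'_S$ that normalize the action of $\mc H_S$ and induce an element of $\mc G(S)$ on $\mc P_S$. By \eqref{dual} and the stability of $\mc N$, the map $\mc G'\to\mc G$ is surjective for the fppf topology. An element of its kernel acts trivially on $\mc N$, so it commutes with $\mc H$ and lies in $\mc H(\mc P_S)=\mc H(S)$. Therefore $\mc G'$ is an extension of $\mc G$ by $\mc H$. It is finite flat, and $\mc P'\to\mc X$ is a $\mc G'$-torsor. Finally, $\pi_1(P)\to H$ is the largest elementary quotient by \eqref{dual}. In particular $P'$ is Nori-reduced.
\end{proof}

\section{Base change and nilpotence}

We now combine the two preceding sections and then determine what the existence of lifts says about the groups.

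\begin{Theo}\label{main}
Let $p\geq3$ and let $\mc X$ be a smooth projective $W$-scheme with connected special fiber $X$. The following are equivalent.
\begin{enumerate}[(i)]
\item $h_X$ is an isomorphism for every algebraically closed $K\supseteq k$.
\item $h_X$ is an isomorphism for one algebraically closed $K\supsetneq k$.
\item $\Pic_P[p]$ is finite for every Nori-reduced torsor $P\to X$.
\item $s_{\mc X}$ is an isomorphism. That is, every torsor on $X$ is induced from the special fiber of a torsor on $\mc X$.
\end{enumerate}
\end{Theo}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{BCtoF}.

Assume (iii). Let $Y\to X$ be a connected Galois \'etale cover and let $\mc P_0$ be its lift to $\mc X$. Proposition \ref{step} produces a tower of torsors $\mc P_{n+1}=\mc P_n'$. Each $P_n$ lifts to $W_2$. By Proposition \ref{comm}, every homomorphism from $\pi_1(P_n)$ to a group scheme of height one therefore kills $\pi_1(P_{n+1})$. Filtering by Frobenius kernels, we see that every homomorphism from $\pi_1(Y)$ to a group scheme of height $\leq n$ kills $\pi_1(P_n)$. Now (i) follows from Proposition \ref{suff}. Moreover, if $G$ is a finite quotient of $\pi_1(X)$ and $Y$ corresponds to $G/G^\circ$, then $P_n$ dominates the $G$-torsor for large $n$. This proves (iv).

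Assume (iv). By Lemma \ref{F} it suffices to bound the elementary quotients $C$ of $\pi_1(P)$ when $P$ is the special fiber of a $\mc G$-torsor $\mc P$ with geometrically connected generic fiber. By (iv) there is a larger quotient $\mc G'$ of $\pi_1(\mc X)$ such that $C$ is a quotient of the special fiber of the finite flat group $\mc H=\ker(\mc G'\to\mc G)$. Then $C^\vee$ embeds into the special fiber of $\underline{\Hom}(\mc H,\Gm)[p]$. This group scheme is flat by Lemma \ref{flat}\,(b) and Raynaud's theorem. As $\mc H(\bar\eta)$ is the group of a connected \'etale cover of $\mc P_{\bar\eta}$, we obtain
\[|C|\leq|\Hom(\mc H(\bar\eta),\mu_p)|\leq|H^1(\mc P_{\bar\eta},\mu_p)| ,\]
which proves (iii).
\end{proof}

Let $I$ be the absolute Galois group of $W[1/p]$ and let $\psi_n:I\to\overline{\mathbb F}_p^\times$ be compatible fundamental characters of level $n$. Call a character \emph{flat} if it has the form
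\[\chi=\psi_n^{\,e_0+e_1p+\ldots+e_{n-1}p^{n-1}}\quad\text{with all }e_j\in\{0,1\},\]
and define its \emph{weight} as $w(\chi)=\frac1n\sum e_j\in[0,1]$. This is well defined: for $p\geq3$ the digits are unique, and replacing $n$ by a multiple repeats them.

By the characters of a finite $p$-group with $I$-action we mean those of its composition factors, tensored with $\overline{\mathbb F}_p$. By \cite[3.4.4]{Ray2}, the characters of the generic fiber of a finite flat group scheme of $p$-power order are flat. For a composition factor of dimension $n$ they have level $n$. So their weight is $0$ or at least $1/n$.

\begin{Le}\label{weights}
Let $\mc G$ be finite flat over $W$ of $p$-power order and let $\Gamma=\mc G(\bar\eta)$. Assume that the non-trivial characters of $\Gamma^{\rm ab}/p$ have weight at least $\lambda>0$. Then all characters of $\Gamma^\circ=\mc G^\circ(\bar\eta)$ have weight at least $\lambda$, and $\mc G^\circ$ is nilpotent of class at most $1/\lambda$.
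\end{Le}
\begin{proof}
First, if $\chi$, $\chi'$ and $\chi\chi'$ are flat and $\chi\chi'\neq1$, then $w(\chi\chi')=w(\chi)+w(\chi')$. To see this, write the three exponents $m,m',m''$ at a common level $n$. Adding $m$ and $m'$ produces no carries since $2\leq p-1$, so $0\leq m+m'\leq p^n-1$. As $0<m''<p^n-1$, the congruence $m+m'\equiv m''$ modulo $p^n-1$ is an equality, and the digits add.

The $i$th lower central quotient of $\Gamma$ is an $I$-equivariant quotient of the tensor product of the first and the $(i-1)$st. All of these are generic fibers of finite flat group schemes. By induction on $i$, every non-trivial character of $\Gamma$ has weight at least $\lambda$.

The flat subquotients of $\mc G^\circ$ are connected, whereas the only model of the trivial module $\mathbb Z/p$ is \'etale. So the trivial character does not occur in $\Gamma^\circ$. The same induction now shows that the characters of the $i$th lower central quotient of $\Gamma^\circ$ have weight at least $i\lambda$. This quotient therefore vanishes for $i>1/\lambda$. By flatness, an iterated commutator that is trivial on $\Gamma^\circ$ is trivial on $\mc G^\circ$.
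\end{proof}

\begin{Theo}\label{nilp}
Assume the equivalent conditions of Theorem \ref{main}. Then $\pi^{\rm loc}(X)$ is nilpotent of class at most $b=\dim H^1(\mc X_{\bar\eta},\mathbb F_p)$. If Frobenius is bijective on $H^1(X,\cO_X)$, then $\pi^{\rm loc}(X)$ is diagonalizable.
\end{Theo}
\begin{proof}
Take $Y=X$ in the proof of Theorem \ref{main}. Every finite infinitesimal quotient of $\pi_1(X)$ is then a quotient of $G$, where $\mc G$ is the group of some $\mc P_n$ and has $p$-power order. Being connected, it is even a quotient of $G^\circ$. Since $\Gamma=\mc G(\bar\eta)$ is a quotient of the \'etale fundamental group of $\mc X_{\bar\eta}$, we have $\dim\Gamma^{\rm ab}/p\leq b$. If $b=0$, then $\Gamma$ is trivial. Otherwise Lemma \ref{weights} applies with $\lambda=1/b$.

If Frobenius is bijective on $H^1(X,\cO_X)$, then $\alpha_p$ is not a quotient of $\pi_1(X)$. So the flat quotient of $\mc G$ with generic fiber $\Gamma^{\rm ab}/p$ is an extension of an \'etale group by a diagonalizable one, and we may take $\lambda=1$. Then $\mc G^\circ$ is commutative and all its composition factors are $\mu_p$. Its dual is \'etale, so it is diagonalizable.
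\end{proof}

\begin{Ko}\label{bundles}
Let $p\geq3$ and assume that $X$ has a smooth projective lift to $W$ and satisfies Nori's conjecture. Let $Y\to X$ be a connected finite \'etale cover. Then every stable $F$-trivial bundle on $Y$ has rank one or rank divisible by $p$. If Frobenius is bijective on $H^1(Y,\cO_Y)$, then every $F$-trivial bundle on $Y$ is a direct sum of line bundles.
\end{Ko}
\begin{proof}
The cover $Y$ lifts and satisfies (F), so Theorem \ref{nilp} applies to it. This gives the second statement. A stable $F$-trivial bundle of rank $r$ corresponds to an irreducible infinitesimal nilpotent subgroup $G\subseteq{\rm GL}_r$. If $r>1$, then $G$ is not commutative. Its last non-trivial iterated commutator takes central values of determinant one. By Schur's lemma these lie in $\mu_r$. Thus $G\cap\mu_r$ is non-trivial and infinitesimal, and $p$ divides $r$.
\end{proof}

\begin{Bem}
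There is also an obstruction that can be read off in characteristic zero. If Nori's conjecture holds and $\mc P$ is a $\mc G$-torsor with geometrically connected generic fiber, then \eqref{dims} shows that $\mc P_{\bar\eta}$ and $(\mc P/\mc G^\circ)_{\bar\eta}$ have the same first Betti number. On a curve of genus at least two, the pull-back of multiplication by $p$ on the Jacobian violates this by the Hurwitz formula. This accounts for the examples of \cite{Staebler} in odd characteristic.
\end{Bem}

\section{Virtually abelian fundamental groups}

We end with a topological condition that guarantees Nori's conjecture, and hence the lifting property of Theorem \ref{main}, in almost all characteristics.

\begin{Theo}
Let $R\subset\mathbb C$ be a finitely generated ring and let $V$ be a smooth projective $R$-scheme such that $V(\mathbb C)$ is connected and has virtually abelian fundamental group. Then Nori's conjecture holds for all geometric fibers of $V$ over a dense open subset of $\Spec R$.
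\end{Theo}
\begin{proof}
We may enlarge and localize $R$. The conjecture holds for a variety if it holds for a connected Galois \'etale cover. So we may assume that the Albanese map $a:V\to A$ is defined over $R$ and induces an isomorphism on topological fundamental groups. Since $A(\mathbb C)$ is aspherical, $a^*$ is bijective on $H^0$ and $H^1$ and injective on $H^2$ for every local system. By the Hodge decomposition with unitary coefficients, for every $U\in\Pic^0(A_{\mathbb C})$ the map
\begin{equation}\label{lef}
a^*:H^j(A,U\otimes\Omega_A^i)\longrightarrow H^j(V,a^*U\otimes\Omega^i_V)
\end{equation}
on the complex fiber is bijective for $i+j\leq1$ and injective for $i+j=2$. For each $i$ this says that a perfect complex on the dual abelian scheme, namely the cone of $a^*$, has no fiberwise cohomology in degrees $\leq1-i$. That condition is open and the dual abelian scheme is proper. After localizing $R$ it therefore holds on all geometric fibers, and for all iterated extensions $U$ of line bundles in $\Pic^0$. These include all essentially finite bundles on an abelian variety, because its fundamental group scheme is the limit of its $n$-torsion subgroups (\cite{Nori2}).

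Now let $a:X\to A$ denote a geometric fiber in characteristic $p$. We claim that every essentially finite bundle $E$ on $X$ is the pull-back of one on $A$.

The \'etale fundamental group of $X$ is abelian and has the same prime-to-$p$ part as that of $A$, by specialization. By \eqref{lef} and Artin--Schreier theory, $a^*$ is bijective on $H^1(-,\mathbb F_p)$ and injective on $H^2(-,\mathbb F_p)$. So the pro-$p$ parts agree as well (\cite[1.6.15]{NSW}). This proves the claim for \'etale trivializable bundles.

Some Frobenius pull-back of $E$ is \'etale trivializable. By induction we may thus assume $F^*E\cong a^*U$ with $U$ essentially finite. Apply \eqref{lef} to $\mc End(U)$. The Atiyah class of $U$ vanishes because that of $F^*E$ does. Hence $U$ has a connection $\nabla$, and we can choose it so that $a^*\nabla$ is the canonical connection on $F^*E$. The curvature of $\nabla$ vanishes by injectivity on $2$-forms. Its $p$-curvature lies in $\End(U)\otimes F^*H^0(A,\Omega^1_A)$. This space injects into $H^0(X,a^*\mc End(U)\otimes F^*\Omega^1_X)$, since $\End(U)\otimes\cO_A$ is a subbundle of $\mc End(U)$ and $a^*$ is injective on $1$-forms. So the $p$-curvature vanishes too. Cartier descent gives $U\cong F^*U'$ with $a^*U'\cong E$, and $U'$ is essentially finite because $U$ is. The claim follows.

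The claim applies equally to the geometric fiber $X_K$, so $\pi_1(X_K)\to\pi_1(A_K)=\pi_1(A)_K$ is injective. This map factors through $h_X$, which is therefore an isomorphism.
\end{proof}

\end{document}
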